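# Locality in the Theory of Hydrodynamic Turbulence: A Proof to All Orders, and Normal Scaling Beyond Perturbation Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** L'vov and Procaccia argued that the perturbation theory of Navier-Stokes turbulence in Belinicher-L'vov variables is finite order by order. Their argument rests on estimated asymptotics of the unknown dressed propagators. We expand the same problem around an explicit scale-invariant Gaussian state and prove, with no assumption on the solution, that all many-time correlation and response functions are free of infrared and ultraviolet divergences at every order. The proof covers every dimension $d\ge2$ and the whole window $0<\zeta_2<2$. For simultaneous correlations it gives the optimal exponents of the cutoff corrections, which are $4/3$ and $2/3$ for Kolmogorov (K41) scaling. In the K41 case the second order structure function receives no correction at any order. We then go beyond perturbation theory, keeping a scale-invariant eddy damping and a bounded force. Below a threshold of the coupling that is independent of the Reynolds number, the "ball of locality" is shown to hold in every realization, and K41 scaling is exact for all moments. The nonperturbative results do not cover the undamped equation.

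## 1. Introduction

The statistical theory of turbulence deals with averages such as the structure functions of the velocity field $u$,
$$S_p(r)=\langle |u(x,t)-u(0,t)|^p\rangle ,\qquad r=|x| . \tag{1.1}$$
Between the viscous scale $\eta$ and the outer scale $L$ they are expected to behave like $r^{\zeta_p}$. The K41 theory [1] predicts $\zeta_p=p/3$. Other exponents are possible only if $L$ or $\eta$ survives in the inertial range, for instance through a divergent integral in perturbation theory.

L'vov and Procaccia [2], building on Belinicher and L'vov (BL) [3], argued that there is no such integral. In the frame of a fluid particle, each diagram is dominated by a "ball of locality" whose radius is the scale of observation, so that K41 is consistent order by order. Their argument uses estimates of dressed propagators that are themselves unknown, and it says nothing about the solution as a whole. This paper strengthens the conclusion in both respects.

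The main result, Result I, is an unconditional proof of finiteness at every order for an expansion of the Navier-Stokes equations with explicit propagators. For K41, the cutoff corrections to each coefficient of a simultaneous correlation at scale $R$ are bounded, in natural units, by
$$C\left[(R/L)^{4/3-\delta}+(\eta/R)^{2/3-\delta}\right] \tag{1.2}$$
for any $\delta>0$. The exponents $4/3$ and $2/3$ cannot be increased.

Results II and III involve no expansion. They concern the full Navier-Stokes nonlinearity together with a scale-invariant eddy damping, at sufficiently weak coupling. Result II says that the velocity differences around a fluid particle are determined by the force inside a ball of locality. Result III constructs an exactly self-similar stationary state, with $\zeta_p=p/3$ for all $p$ in the K41 case.

## 2. On the background of the problem of locality

The Eulerian expansion of Wyld [4] diverges in the infrared because large eddies sweep small ones, as Kraichnan explained [5]. The BL transformation removes the sweeping at one reference point. References [2,3], and the analysis of "rigidity" in [6], then obtain locality by power counting.

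Three points remained unsettled in [2]. The dressed Green's function was estimated from the Dyson equation by self-consistent scaling arguments. The window of exponents in which locality holds was not determined. Finally, vertices that approach one another were treated by a remark on phase volume. The last point matters: a group of vertices of size $\ell$, at a distance $r\gg\ell$ from the reference point, is still swept at a rate $(r/\ell)^{1/3}$ times its turnover rate. At high orders such groups can be nested to any depth.

Later work took other routes. The integrals in the exact balance equations were shown to be local under the hypothesis of the fusion rules [7,8]. Eyink, and Eyink and Aluie, proved scale locality of the instantaneous energy flux from bounds on velocity increments [9]. These results control terms in the equations, but not the dependence of the solution on distant scales. For power-law forcing [10], the renormalization group and the operator product expansion explain why sweeping drops out of Galilean-invariant quantities [11]. There K41 lies at a finite value of the expansion parameter, and recent calculations suggest an obstruction to reaching it [12].

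We use the device of Edwards [13], in which a damping and a random force are added at zeroth order and subtracted at second order. Its lowest approximation has the form of the eddy-damped closure [14], and the exponent $4/3$ is known from closures at that level [15]. This arranges the perturbation series differently from [2], and we make no claim about the individual skeleton diagrams of that paper. The advantage is that the propagators are known.

We also borrow several tools:

- the commutator identity of Constantin, E and Titi [16];
- the transfer of a material derivative onto a convolution kernel, as used by Isett [17];
- Bony's frequency splitting and two-microlocal weights [18];
- the criticality of Hölder exponent $1-z$ for transport with damping $k^z$ [19].

The new element in the perturbative proof is a class of diagrams, closed under the dynamics, in which the sweeping of all nested groups cancels in one step.

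Section 3 sets up the expansion and states Result I. Section 4 derives the properties of the diagrams, and Section 5 gives the proof of locality. Section 6 proves locality without an expansion. Section 7 draws the consequences for scaling solutions.

## 3. Equations of motion, variables and the expansion

### A. Equations of motion

Throughout, $d\ge2$, $0<h<1$ and $z=1-h$. K41 corresponds to $h=1/3$. We write $k$ both for the wavenumber and for $(-\nabla^2)^{1/2}$, and $P$ for the transverse projector. Tensor indices are suppressed. Consider
$$\partial_tu+\lambda P(u\cdot\nabla)u+\left[\nu k^2+(1-\lambda^2)\mu k^z\right]u=f . \tag{3.1}$$
The force is Gaussian and white in time, with spectral tensor
$$P\,D\,k^{z-2h-d}\left[\theta_0(k)+(1-\lambda^2)\theta_1(k)\right]. \tag{3.2}$$
Here $\mu,D>0$ are fixed. The functions $\theta_0,\theta_1\ge0$ have compact support in $(0,\infty)$, and each $k^n\theta_i^{(n)}$ is bounded by a fixed constant. We say that the problem *has cutoffs* $L,\eta$ if
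$$\theta_0=0\ \text{ for }k\ge 1/L,\qquad \theta_1=1\ \text{ for }1/L\le k\le1/\eta,\qquad 0\le\nu\le\mu\eta^{1+h}. \tag{3.3}$$

At $\lambda=1$ this is exactly the Navier-Stokes equation with a large scale force. At $\lambda=0$ it describes a Gaussian field with $\zeta_2=2h$ and relaxation rate
$$\gamma(k)=\nu k^2+\mu k^z .$$
For K41 one takes $D\sim\bar\epsilon$ and $\mu\sim\bar\epsilon^{1/3}$, where $\bar\epsilon$ is the mean dissipation, and $\eta$ can be taken to be the Kolmogorov length.

We start from rest at $t=-T$. The BL velocity difference is
$$w(x,t)=u(x+\rho(t),t)-u(\rho(t),t),\qquad \dot\rho=\lambda u(\rho,t),\quad \rho(-T)=0 .$$
Iteration of (3.1) and Taylor expansion in $\rho$ define $w$ as a formal series in $\lambda$. At finite $T$ and finite cutoffs its coefficients are smooth random fields. Their moments, and those of their derivatives, are bounded in space. This justifies the sums and integrations by parts below.

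### B. Decomposition in scales

Let $\ell_j=2^j$, $j\in\mathbb Z$. Choose a smooth $\varphi$, supported in $[1/2,2]$, with $\sum_j\varphi(\ell_jk)=1$ for $k>0$. The *blocks* of $w$ are $w_j=\varphi(\ell_jk)w$, and
$$w(x)-w(y)=\sum_j\,[w_j(x)-w_j(y)] . \tag{3.4}$$
We also fix a radial Schwartz function $\chi$ whose transform $\hat\chi\ge0$ equals 1 on $[1/2,2]$ and is supported in $[1/4,4]$. Convolution with $\ell_j^{-d}\chi(\cdot/\ell_j)$ leaves $w_j$ unchanged.

Let $K_j$ be the kernel of $\varphi(\ell_jk)P$. It is a fixed Schwartz function rescaled to length $\ell_j$. For solenoidal fields $v,v'$ the block of $P(v\cdot\nabla)v'$ is
$$B_j(v,v')(x)=\int dy\,[v(y)\cdot\nabla K_j(x-y)]\,v'(y). \tag{3.5}$$
Add and subtract $v(x)$ and $v'(x)$ in the integrand. The term containing $v'(x)$ and the increment of $v$ vanishes by incompressibility, and we find [16]
$$
\begin{aligned}
B_j(v,v')&=(v\cdot\nabla)v'_j+N_j(v,v'),\\
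N_j(v,v')(x)&=\int dy\,\{[v(y)-v(x)]\cdot\nabla K_j(x-y)\}\,[v'(y)-v'(x)] .
\end{aligned} \tag{3.6}
$$
The acceleration of the frame is uniform in space and has no blocks. Therefore
$$\partial_tw_j+\lambda B_j(w,w)+[\gamma(k)-\lambda^2\mu k^z]\,w_j=\phi_j , \tag{3.7}$$
where $\phi(x,t)=f(x+\rho(t),t)$. By homogeneity, $\phi$ has the same Itô covariance as $f$.

### C. Correlation and response functions

A *measurement at scale $R$* is a quantity
$$Q(t)=R^{-ph}\int\prod_{a=1}^q\frac{dx_a}{R^d}\;H\!\left(\frac{x_1}R,\dots,\frac{x_q}R\right)\prod_{i=1}^pw(x_{a_i},t), \tag{3.8}$$
where $H$ is a Schwartz function. Points may be repeated, so the polynomial structure functions, smoothed over the separation, are included. An *impulse at scale $R$* is a force $\sigma R^h\Phi(x/R)\delta(t-t')$ added to $\phi$, with $\Phi$ a solenoidal Schwartz field.

Let $F$ be the average of a product of measurements at scale $R$, made at arbitrary times. We also allow derivatives of this average, at $\sigma=0$, with respect to the strengths of any number of impulses. The BL correlator and Green's function of [2] are the simplest cases. Let $F_n$ be the coefficient of $\lambda^n$. For the rest of the paper we fix
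$$0<\beta_+<1-h,\qquad 0<\beta_-<h .$$

**Result I.** *Every $F_n$ has a stationary limit as $T\to\infty$, with $|F_n|\le C$. As $L\to\infty$ and $\eta\to0$ this tends to a value $F_n^\infty$ that is independent of $\theta_0,\theta_1,\nu$. It depends on $R$ and the times only through $(t_a-t_b)/R^z$, and*
$$|F_n-F_n^\infty|\le C\left[(R/L)^{\beta_+}+(\eta/R)^{\beta_-}\right]. \tag{3.9}$$
*For simultaneous correlation functions,*
$$|F_n-F_n^\infty|\le C\left[(R/L)^{2\beta_+}+(\eta/R)^{2\beta_-}\right]. \tag{3.10}$$
*If one impulse has a different scale $R'$, then*
$$|F_n|\le C\min\left\{(R/R')^{\beta_+},\,(R'/R)^{\beta_-}\right\}. \tag{3.11}$$
*The constants depend on $n$, on the fixed parameters, on the number of factors, and on finitely many Schwartz seminorms of the test functions. They do not depend on any length or time, or on $\nu$.*

Equation (3.11) expresses the ball of locality. An impulse supported in a shell of radius $R'$ matters at scale $R$ only when $R'\sim R$.

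## 4. Properties of the diagrams

### A. Definition and elementary rules

A *diagram* is a connected graph with a root $x_0=0$, further vertices $x_v$, a marked spanning tree, and a length $l_e>0$ on each line $e$. It also has *legs*. Leg $i$ sits at a vertex $v_i$ and has a length $\ell_{j_i}$. For the line joining $x_{e-}$ to $x_{e+}$ put $\xi_e=(x_{e+}-x_{e-})/l_e$. The value of the diagram is the random variable
$$O=\int\frac{\prod_{v\ne0}dx_v}{\prod_{e\in\text{tree}}l_e^{\,d}}\;H(\{\xi_e\})\;\prod_i\ell_{j_i}^{-h}\,w_{j_i}(x_{v_i}), \tag{4.1}$$
where the amplitude $H$ is a Schwartz function of all the $\xi_e$. Physically, the root is the reference particle, the legs are eddies, and the lines record how close they are to one another. We write $\ell_*$ for the length of the shortest leg.

The $\xi_e$ of the tree can serve as integration variables, with a Jacobian that cancels the denominator. A diagram without legs is therefore bounded by a seminorm of $H$, whatever its lengths.

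We say that an operation has *weight* $c$ if it produces $c$ times a diagram, and every seminorm of the new amplitude is at most a constant times a seminorm of $H$. These constants may depend on the graph, but not on any length. Two rules are used repeatedly.

**(a) Fourier multipliers.** Applying a multiplier $M(k)$ to a leg gives
$$Mw_j(x)=\int\frac{dy}{\ell_j^d}\,g\!\left(\frac{x-y}{\ell_j}\right)w_j(y),\qquad \hat g(q)=\hat\chi(q)M(q/\ell_j).$$
The leg moves to a new vertex, attached by a tree line. If the derivatives of $\hat g$ of every order are $O(c)$, the weight is $c$.

**(b) Differences along a line.** Multiplication by $l_e^{-h}[w_m(x_{e+})-w_m(x_{e-})]$ adds a leg $\ell_m$ with weight
$$\kappa(\ell_m/l_e),\qquad \kappa(s)\equiv\min\{s^h,s^{-z}\}. \tag{4.2}$$
For $\ell_m\le l_e$ this follows by taking the two terms separately. For $\ell_m>l_e$, set $\delta=l_e/\ell_m$ and $\zeta=(x_{e-}-y)/\ell_m$. Then
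$$w_m(x_{e+})-w_m(x_{e-})=\delta\int\frac{dy}{\ell_m^d}\,w_m(y)\int_0^1 ds\;\xi_e\cdot\nabla\chi(\zeta+s\delta\xi_e).$$
The product of $H$ and the inner integral is a Schwartz function of $(\{\xi\},\zeta)$, uniformly in $\delta\le1$. This is because $1+|\zeta|\le(1+|\zeta+s\delta\xi_e|)(1+|\xi_e|)$. The weight is $\delta^{1-h}$, as claimed.

Since $w(x_a)=w(x_a)-w(0)$, Eq. (3.4) and rule (b) turn a measurement into a sum of diagrams with weights $\prod_i\kappa(\ell_{j_i}/R)$.

### B. Relaxation, force and counterterm

Let $O^{[s]}$ be the diagram obtained by applying $e^{-s\gamma(k)}$ to every leg. Let $Y$ be determined by the flow up to time $t'$, and suppose that no impulse acts between $t'$ and $t$. Itô's formula and (3.7) give
$$\langle O(t)Y\rangle=\langle O^{[t-t']}(t')Y\rangle+\int_{t'}^tds\,\langle(\mathcal VO^{[t-s]})(s)\,Y\rangle . \tag{4.3}$$
The operator $\mathcal V$ is a sum of three kinds of *moves*:

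1. contraction of two legs with the covariance (3.2);
2. application of the counterterm $\lambda^2\mu k^z$ to a leg;
3. replacement of a leg $w_j$ by $-\lambda B_j(w,w)$.

On the support of $\hat\chi$ we have $\gamma(q/\ell)\ge\gamma(1/\ell)/16$, and all $q$-derivatives of $\gamma(q/\ell)$ are $O(\gamma(1/\ell))$. By rule (a), the relaxation $O\to O^{[s]}$ has weight
$$\exp(-cs/\ell_*^z),\qquad c>0 . \tag{4.4}$$
By the same rule, the counterterm on leg $j$ has weight $\ell_j^{-z}$.

A contraction vanishes unless the two legs have $|j-j'|\le1$. By (3.2) it then replaces them by $\ell_j^{-z}$ times a Schwartz function of $(x_v-x_{v'})/\ell_j$, with bounded seminorms. This adds a line outside the tree, and the weight is again $\ell_j^{-z}$.

At an impulse of scale $R'$, differentiation in $\sigma$ replaces one leg by $\ell_j^{-h}R'^h\varphi(\ell_jk)\Phi(x_v/R')$. This is a line from $x_v$ to the root, of length $\max\{\ell_j,R'\}$. Its Fourier transform shows that the weight is $O((\ell_j/R')^N)$ for every $N$ when $\ell_j\le R'$, and $(R'/\ell_j)^{d+h}$ otherwise. We need only the weaker weight
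$$\min\{\ell_j/R',\,R'/\ell_j\}. \tag{4.5}$$

### C. The nonlinear term and the cancellation of sweeping

We are going to show that the third move is a sum of terms in which one leg $\ell_j$ is replaced by two legs $\ell_m,\ell_{m'}$, with weight
$$\ell_j^{-z}\,\kappa(\ell_m/\ell_j)\,\kappa(\ell_{m'}/\ell_j). \tag{4.6}$$
For given lengths, the number of terms is bounded by a constant that depends only on the graph.

Consider first the part $N_j$ of (3.6). The kernel $\nabla K_j$ is $1/\ell_j$ times a normalized tree line of length $\ell_j$. Both velocity factors are differences along this line. Using (3.4) and rule (b) twice, and $\ell_j^{-h}\ell_j^{-1}\ell_j^{2h}=\ell_j^{-z}$, we obtain (4.6).

The part $(w\cdot\nabla)w_j$ cannot be estimated leg by leg, since its rate $|x|^h/\ell_j$ is unbounded. We first sum over all legs. Write
$$w=U+w_<,\qquad U(x)=\sum_{\ell_m\ge\ell_*}[w_m(x)-w_m(0)] .$$
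The field $w_<$ is the sum of $w_m(x)-w_m(0)$ over $\ell_m<\ell_*$. Each term adds a leg at the vertex or at the root. By rule (a), the gradient has weight $1/\ell_j\le1/\ell_*$. The total weight is at most
$$\ell_m^h/\ell_*=\ell_*^{-z}\kappa(\ell_m/\ell_*). \tag{4.7}$$

The contribution of $U$ is the operator $-\sum_vU(x_v)\cdot\nabla_{x_v}$ acting on the product of the legs. The root does not contribute, because $U(0)=0$. All other vertices are integrated over, and $\nabla\cdot U=0$. Integration by parts therefore replaces $H$ by
$$\sum_e\frac{U(x_{e+})-U(x_{e-})}{l_e}\cdot\frac{\partial H}{\partial\xi_e}. \tag{4.8}$$
Only differences along lines remain. By rule (b) and $\kappa(s)\le s^{-z}$, the block $\ell_m\ge\ell_*$ has weight
$$l_e^{-z}\kappa(\ell_m/l_e)\le\ell_m^{-z}=\ell_*^{-z}\kappa(\ell_m/\ell_*). \tag{4.9}$$
Both (4.7) and (4.9) have the form (4.6), with $j$ the shortest leg and $m'=j$. This proves the claim.

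The lengths of the lines have disappeared from all the weights. However the vertices are grouped, and however far a group is from the root, eddies larger than $\ell_*$ act on it at no more than their rate of strain.

## 5. Proof of locality to all orders

### A. Convergence at an arbitrary order

We iterate (4.3) backwards from the latest measurement. On reaching an earlier measurement we multiply by it, which joins two diagrams at the root. On reaching an impulse we use (4.5). At $t=-T$ every diagram with legs vanishes. Thus $F_n$ is a sum over *histories*: sequences of moves, with their lengths and times, that end in a diagram without legs.

The number of moves is bounded. Each nonlinear move carries a factor $\lambda$ and adds one leg, each counterterm carries $\lambda^2$, and each contraction removes two legs. Hence only finitely many graphs occur, and the value of a history is at most $C$ times the product of its weights.

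Each move comes with its own time integral, and the integral of (4.4) is at most $C\ell_*^z$. After these integrations the first two kinds of move have bounded weight. The third has weight
$$C\,(\ell_*/\ell_j)^z\,\kappa(\ell_m/\ell_j)\,\kappa(\ell_{m'}/\ell_j). \tag{5.1}$$
The prefactor $(\ell_*/\ell_j)^z$ is at most 1. For every $\ell>0$,
$$\sum_m\kappa(\ell_m/\ell)\left[(\ell_m/\ell)^{\beta_+}+(\ell/\ell_m)^{\beta_-}\right]\le C, \tag{5.2}$$
because $\beta_+<z$ and $\beta_-<h$. Summing over the moves one at a time, beginning with the last one generated, shows that the total weight of all histories is bounded.

This proves $|F_n|\le C$. The time $T$ only restricts the domain of the time integrals, so the limit $T\to\infty$ exists by dominated convergence.

### B. Dependence on the cutoffs

At any stage of a history let $\ell^*$ be the length of the longest leg, and put
$$V_+=(\ell^*/R)^{\beta_+},\qquad V_-=(R/\ell_*)^{\beta_-},$$
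with $V_\pm=0$ if there are no legs. Every new length is obtained from $R$ or from an existing leg by a step of weight $\kappa$. By (5.2) and induction on the stage,
$$\sum_{\text{histories}}\text{weight}\times V_\pm\le C\qquad\text{at every stage.} \tag{5.3}$$
The factor (4.5) is at most $(R/R')^{\beta_+}V_+$, and also at most $(R'/R)^{\beta_-}V_-$. This proves (3.11).

Now compare two problems that both have cutoffs $L,\eta$. They have the same histories, and differ only in the kernels of contraction and relaxation. We change these kernels one at a time.

- A contraction changes only if its two legs are both longer than $L/4$ or both shorter than $4\eta$.
- For a relaxation we use $s\nu/\ell^2\le(s\mu/\ell^z)(\eta/\ell)^{1+h}$. By rule (a), the change has weight (4.4), with a smaller $c$, times $\min\{1,(\eta/\ell_*)^{1+h}\}$.

In each case the history gains a factor of at most
$$C\left[(R/L)^{\beta_+}V_++(\eta/R)^{\beta_-}V_-\right]. \tag{5.4}$$
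By (5.3), the two values of $F_n$ differ by no more than the right side of (3.9).

A problem with a wider inertial range also has cutoffs $L,\eta$. The Cauchy criterion therefore gives the limit, its independence of $\theta_0,\theta_1,\nu$, and (3.9). The rescaling $x\to sx$, $t\to s^zt$, $u\to s^hu$ leaves $\lambda,\mu,D$ unchanged and affects only $\theta_0,\theta_1,\nu$. Hence the limit is scale invariant.

### C. Optimal exponents for simultaneous correlations

Simultaneous averages of blocks of $w$ equal those of the homogeneous field $u$, order by order (see the Appendix). The wavevectors of the legs must therefore add up to zero. Let $\ell_{**}$ be the second shortest of the $N$ legs of a diagram. The average vanishes if $N=1$, or if $\ell_{**}>4N\ell_*$. We discard such diagrams at every stage. The rule involves only the lengths, so it discards the same histories in both problems being compared.

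Let $\ell^{**}$ be the second longest leg, and redefine
$$V_+=(\ell^*\ell^{**}/R^2)^{\beta_+},\qquad V_-=\left(R^2/(\ell_*\ell_{**})\right)^{\beta_-}.$$
We claim that (5.3) still holds. Multiplying one length by $s$ multiplies $V_+$ by at most $\max\{1,s^{\beta_+}\}$, and $V_-$ by at most $\max\{1,s^{-\beta_-}\}$. These factors are summable by (5.2), which settles the initial stage.

Next, regard the move $j\to m,m'$ as a duplication of leg $j$ followed by two such changes of length. The duplication multiplies $V_+$ by at most $(\ell_j/\ell_*)^{\beta_+}$, and this is absorbed by the prefactor in (5.1). It multiplies $V_-$ by at most $(\ell_{**}/\ell_*)^{\beta_-}$, which is bounded on the diagrams that we keep. The other moves do not increase $V_\pm$. This proves the claim.

A contraction that feels $L$ involves two legs longer than $L/4$. At the other end we have $\ell_{**}\le C\ell_*$ and $1+h>2\beta_-$. Hence (5.4) holds with the new $V_\pm$ and with the powers of $R/L$ and $\eta/R$ doubled. This gives (3.10) and completes the proof of Result I.

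The limiting exponents $2-2h$ and $2h$ are attained already at $n=0$. Take $\nu=0$ and $\theta_0=0$, and let $\theta_1\le1$ vanish outside $[1/(2L),2/\eta]$. For $\eta\ll r\ll L$ the correction to $S_2$ is proportional to
$$\int d^dk\,(1-\theta_1)(1-\cos k\cdot x)\,k^{-2h-d}\asymp r^{2h}\left[(r/L)^{2-2h}+(\eta/r)^{2h}\right].$$

## 6. Locality without an expansion

For $0<\lambda<1$, a rescaling of $u$ and $\mu$ brings (3.7) to the form
$$\partial_tw_j+B_j(w,w)+\gamma(k)w_j=\phi_j,\qquad \nabla\cdot w=0,\quad w(0,t)=0 . \tag{6.1}$$
We now study actual solutions of this equation. Let
$$[w]=\sup_{x\neq y}|w(x)-w(y)|/|x-y|^h .$$
For fields with finite $[w]$ it is standard that (3.4) holds and that $[w]$ is comparable to $\sup_{j,x}\ell_j^{-h}|w_j(x)|$. The dimensionless coupling is $[w]/\mu$. We say that a force has *size at most $A$* if $\int_I\sup_x|\phi_j|\,dt\le A\ell_j^h$ for every $j$ and every interval $I$ of duration $\ell_j^z/\mu$. The force may contain impulses.

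**Result II.** *There are $g_0,C>0$, depending only on $d,h,\beta_\pm$, with the following property. Let $w,w'$ solve (6.1) for $t\ge0$, with $[w],[w']\le A\le g_0\mu$. Let their viscosities lie in $[0,\mu\eta^{1+h}]$ and their forces have size at most $A$. Suppose that*
$$\phi_j(x,t)=\phi'_j(x,t)\qquad\text{for }\eta\le\ell_j\le L,\ \ |x|\le L .$$
*Then for $t\ge L^z/\mu$ and $r=|x|$,*
$$|w(x,t)-w'(x,t)|\le CAr^h\left[(r/L)^{\beta_+}+(\eta/r)^{\beta_-}\right]. \tag{6.2}$$

The two initial conditions need not be related. The bound on $[w]$ is derived from the size of the force in Section 7B.

A small coupling does not make the nonlinearity small. The ratio of advection to damping is $(A/\mu)(|x|/\ell_j)^h$, which is unbounded, so the advection has to be kept exactly.

### A. Relaxation of a swept block

Let $v_j$ be a bounded field with the spectrum of block $j$, satisfying
$$\partial_tv_j+(w\cdot\nabla)v_j+\gamma(k)v_j=q .$$
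Let $W>0$ be a function of $\ell_j+|x|$ with logarithmic slope in $[0,2]$, and put $\|v\|_W=\sup|v|/W$. We show that for small $g_0$
$$\|v_j(t)\|_W\le Ce^{-\omega_jt}\|v_j(0)\|_W+C\int_0^tds\,e^{-\omega_j(t-s)}\|q(s)\|_W,\qquad \omega_j=c\mu\ell_j^{-z}. \tag{6.3}$$

Take units with $\ell_j=1$ and fix $x,t$. Let $X(s)$ be any trajectory of $w$ with $X(t)=x$. One exists by Carathéodory's theorem, and uniqueness is not needed. Define
$$\psi(y,s)=(1+\delta^2|y-X(s)|^2)^{-d},\qquad E(s)=\|\psi v_j\|_{L^2},$$
with $0<\delta\le1$. Incompressibility gives
$$E\dot E=\int\psi\,[w(y)-w(X)]\cdot\nabla\psi\;|v_j|^2-\int\psi^2v_j\cdot\gamma v_j+\int\psi^2v_j\cdot q .$$
The first term is at most $CAE^2$, since $|y-X|^h|\nabla\psi|\le C\psi$.

On the spectrum of $v_j$ we can write $\gamma=\gamma(1)/16+\tilde\gamma$, where $\tilde\gamma=\hat\chi\,[\gamma-\gamma(1)/16]\ge0$. The kernel of $\tilde\gamma/\gamma(1)$ has bounded Schwartz seminorms, and
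$$|\psi(y)/\psi(y')-1|\le\delta(1+|y-y'|)^{2d}.$$
By Young's inequality, $\psi\tilde\gamma v_j$ differs from $\tilde\gamma(\psi v_j)$ by at most $C\delta\gamma(1)E$ in $L^2$. Since $\tilde\gamma\ge0$, a fixed small $\delta$ makes the second term at most $-\gamma(1)E^2/32$.

For the third term we use $W(y)\le W(X)(1+|y-X|)^2$. As $\gamma(1)\ge\mu$, we obtain
$$\dot E\le(CA-\mu/32)E+C\,W(X)\|q\|_W .$$
Impulses obey the same bound by the triangle inequality.

Finally, $|\dot X|\le A|X|^h$ implies $W(X(s))\le e^{2A(t-s)}W(x)$. We also have $E(0)\le CW(X(0))\|v_j(0)\|_W$, and $v_j=\chi*v_j$ gives $|v_j(x,t)|\le CE(t)$. Integration yields (6.3).

### B. Interaction between blocks

Let $v=w-w'$. Let $\Omega(s)>0$ have its logarithmic slope in a fixed compact subinterval of $(0,1)$, and let $0<\alpha<h$. Suppose that at a given time, for all $j$ and $x$,
$$|v_j(x)|\le MW_j(x),\qquad W_j(x)=\Omega(\ell_j+|x|)\,(1+|x|/\ell_j)^\alpha . \tag{6.4}$$
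The last factor allows small eddies far from the origin to be displaced differently in the two flows. We show that
$$|B_j(w,w)-B_j(w',w')-(w\cdot\nabla)v_j|\le CA\ell_j^{-z}MW_j . \tag{6.5}$$

The difference of the $B_j$ equals $B_j(w,v)+B_j(v,w')$. Write $v=\bar v+\sum_{m\le j-4}v_m$, where
$$\bar v(x)=\sum_{m>j-4}[v_m(x)-v_m(0)]-\sum_{m\le j-4}v_m(0).$$
Put $s=\ell_j+|x|$. In the first sum, the terms with $\ell_m>s$ are bounded, through the gradient, by $CM(s/\ell_m)\Omega(\ell_m)$. The other terms are bounded by $CM\Omega(s)(s/\ell_m)^\alpha$. In the second sum the terms are bounded by $M\Omega(\ell_m)$. All three series are dominated by geometric ones, so $|\bar v|\le CMW_j$.

Since $\bar v_j=v_j$, Eq. (3.6) gives
$$B_j(w,\bar v)+B_j(\bar v,w')=(w\cdot\nabla)v_j+N_j(w,\bar v)+(\bar v\cdot\nabla)w'_j+N_j(\bar v,w').$$
Each of the last three terms is at most $CA\ell_j^{h-1}MW_j$.

For $m\le j-4$, conservation of wavevector allows only blocks of $w$ with $|m'-m|\le2$ to contribute to $B_j(w,v_m)$. These are $O(A\ell_m^h)$, and $W_m\le(\ell_j/\ell_m)^\alpha W_j$. Thus (3.5) gives
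$$|B_j(w,v_m)|\le CA\ell_j^{-z}(\ell_m/\ell_j)^{h-\alpha}MW_j ,$$
and likewise for $B_j(v_m,w')$. The sum over $m$ converges because $\alpha<h$. This proves (6.5).

### C. The ball of locality

Choose $\beta'_+\in(\beta_+,z)$ and $\beta'_-\in(\beta_-,h)$. Choose $\alpha$ so small that $\beta'_\pm h/(h+\alpha)\ge\beta_\pm$. In (6.4) use
$$\Omega_t(s)=s^h\left[(s/L)^{\beta'_+}+\left(s^z/(\mu t)\right)^{\beta'_+/z}+(\eta/s)^{\beta'_-}\right],$$
and let $M$ be the best constant over all $t>0$. It is finite, because $|v_j|\le CA\ell_j^h$ and the bracket has a positive lower bound.

For $\ell_j<\eta$ we have $W_j\ge\ell_j^h$, so $|v_j|\le CAW_j$ directly. For $\ell_j\ge\eta$ we subtract the two equations and move the viscous terms to the right side. We then apply (6.3) with $\gamma=\mu k^z$ and with the weight $W_j$ of the final time $t$. There are four contributions.

1. The initial condition gives at most $CA$, since $e^{-\omega_jt}\le C(\ell_j^z/(\mu t))^{\beta'_+/z}$.
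2. The forces differ only where $\ell_j+|x|>L$. There $W_j\ge\ell_j^h$, so they give at most $CA$.
3. The viscous terms are at most $CA\mu\ell_j^{h-z}(\eta/\ell_j)^{1+h}\le CA\omega_jW_j$, so they give at most $CA$.
4. By (6.5) and $\Omega_s\le(t/s)^{\beta'_+/z}\Omega_t$, the interaction gives at most
$$CA\ell_j^{-z}M\int_0^tds\,e^{-\omega_j(t-s)}(t/s)^{\beta'_+/z}\le C(A/\mu)M .$$

Hence $M\le CA+Cg_0M$, and $M\le CA$ for small $g_0$.

Let $t\ge L^z/\mu$ and $\varepsilon=(r/L)^{\beta'_+}+(\eta/r)^{\beta'_-}$. If $\varepsilon>1$, Eq. (6.2) is trivial. Otherwise, for any $\ell_j\le r$,
$$|v(x)|\le|\bar v(x)|+CA\ell_j^h\le CA\left[r^h\varepsilon\,(r/\ell_j)^\alpha+\ell_j^h\right].$$
The choice $\ell_j\sim r\varepsilon^{1/(h+\alpha)}$ gives $CAr^h\varepsilon^{h/(h+\alpha)}$, which proves (6.2).

The limiting exponents $1-h$ and $h$ are optimal. To see this, compare $w'=0$ with the steady forced shear flow $w=cA\,l^h\sin(x_2/l)\,e_1$, taking $\nu=0$ and $l=4L$ or $l=\eta/4$.

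## 7. Discussion: consequences for scaling solutions

### A. K41 as an order by order solution

By Result I and isotropy, the limiting simultaneous functions are
$$S_2=r^{2h}\sum_nc_n\lambda^n,\qquad \langle|w|^2w\rangle=r^{3h-1}x\sum_nb_n\lambda^n ,$$
with finite coefficients. The Kármán-Howarth-Monin relation [20] states that the nonlinear term contributes $(\lambda/2)\nabla\cdot\langle|w|^2w\rangle$ to $\partial_t\langle u(0)\cdot u(x)\rangle$. Integrate the full balance against a function whose Fourier transform is smooth and compactly supported away from $k=0$. Every term other than the forcing is then a measurement, so we may pass to the stationary limit and remove the cutoffs. Eliminating the forcing by means of the zeroth order gives
$$\frac\lambda2\,\nabla\cdot\langle|w|^2w\rangle+(1-\lambda^2)\,\mu k^z\left(S_2-c_0r^{2h}\right)=0\qquad\text{for }k\ne0 . \tag{7.1}$$

The first term is proportional to $r^{3h-1}$. For $h=1/3$ it is constant and has no component at $k\ne0$. Therefore
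$$c_n=0\qquad\text{for all }n\ge1 . \tag{7.2}$$
The K41 spectrum is reproduced at every order, including its amplitude, and the added force and damping cancel in the energy balance. The energy flux is independent of scale, and all its coefficients are finite. For any other $h$ in the window, (7.2) can hold only if all the $b_n$ vanish, that is, if there is no flux.

### B. An exact scaling solution

Let $\Xi$ be a nonzero, homogeneous, isotropic, solenoidal random field, with $|\Xi|\le1$ and spectrum in $1/2\le k\le2$. Take independent copies $\Xi_{jn}$ and independent numbers $\vartheta,\vartheta_j$, uniform in $[0,1)$. Put $l_j=2^{j+\vartheta}$, and consider the Eulerian equation
$$\partial_tu+P(u\cdot\nabla)u+\gamma(k)u=b\sum_{\eta\le l_j\le L}\ \sum_{n\in\mathbb Z}l_j^h\,\Xi_{jn}(x/l_j)\,\delta\!\left(t-(n+\vartheta_j)l_j^z/\mu\right). \tag{7.3}$$
This force is delta-correlated in time and has the same power law as (3.2). We take $0<\nu\le\mu\eta^{1+h}$ and start from rest at $t=-T$, with $T\ge2L^z/\mu$.

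**Result III.** *There is $g_1>0$, depending only on $d,h,\beta_\pm$, such that for $0<b\le g_1\mu$ the solution exists for all time. As $L\to\infty$ and $\eta\to0$, all many-time distributions and moments of $w$ converge. The limit solves (6.1) with $\nu=0$. It is stationary and isotropic, it has homogeneous increments, and $w(sx,s^zt)$ has the law of $s^hw(x,t)$. For every $p\ge1$ and $t\ge0$,*
$$S_p(r)=C_p\,r^{ph}\left[1+O\!\left((r/L)^{\beta_+}+(\eta/r)^{\beta_-}\right)\right],\qquad 0<C_p<\infty . \tag{7.4}$$

We begin with the bound on $[w]$. The force has size $O(b)$. Suppose that $[w]\le A\le g_0\mu$ before time $t$, so that $|N_j(w,w)|\le CA^2\ell_j^{2h-1}$. Equation (6.3) with $W=1$ gives
$$[w(t)]\le C'(b+A^2/\mu),$$
including any kick at $t$. Take $C'$ large, $A=4C'b$, and $g_1$ small. Then the force has size at most $A$, and the right side is at most $A/2$. Since $[w]$ is continuous between kicks, the bound persists as long as the solution exists.

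The Oseen kernel of $e^{-\nu tk^2}P\nabla$ has zero mean and is bounded by $C(|x|+\sqrt{\nu t})^{-d-1}$. The kernel of $e^{-\mu tk^z}$ is a probability density. Picard iteration therefore gives a spatially smooth solution as long as $\sup|u|$ is finite. The same bounds give
$$\sup|u(t)|\le C_t+CA\int_{-T}^tds\,[\nu(t-s)]^{(h-1)/2}\sup|u(s)| ,$$
where $C_t$ is the sum of the amplitudes of the kicks up to $t$. Gronwall's inequality then excludes blow-up.

To compare different cutoffs, center each kick on the reference particle, replacing $x$ by $x-\rho(t)$ in (7.3). The position $\rho(t)$ depends only on earlier kicks, and the new kick is homogeneous and independent of them. The law of the force is therefore unchanged. With this choice, all the problems have the same BL force in their common range of scales.

Result II, with $L/4$ and $4\eta$ in place of $L$ and $\eta$, now shows that $w(x,t)$ converges in every realization, at the rate (6.2). The bound $|w|\le Ar^h$ lets us pass to the limit in the moments and in (3.5), so the limit solves (6.1).

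Time shifts, rotations and dilations change the law of the problem only through $T,L,\eta,\nu$, on which the limit does not depend. This gives the stated symmetries. The homogeneity of increments, and the identity of $\langle|w|^p\rangle$ with $S_p$, follow from the Appendix. Finally, $C_p=0$ would imply $w=0$, which does not solve (6.1) with a nonzero force. This proves Result III.

### C. What remains open

Result I does not assert that the series converges, and the Navier-Stokes equation sits at $\lambda=1$. Results II and III require eddy damping, a bounded force and weak coupling, and their state is forced and damped at every scale. We have therefore not shown that real turbulence obeys K41. Expansions around a different kind of state can produce anomalous exponents, as has been found in a shell model [21].

What we have shown is that no order of the expansion (3.1) retains $L$ or $\eta$, for any $0<\zeta_2<2$. In the damped equation with bounded forcing, nonperturbative effects do not retain them either, as long as the coupling is below a threshold that is independent of the Reynolds number.

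## Appendix: Simultaneous averages in the two frames

The equality of simultaneous Eulerian and BL averages is known [2,22]. We give the argument in the two forms used above. Let $\Psi(x)$ be a random field that is jointly homogeneous with $u$, such as a product of blocks at time $t$, all shifted by $x$. We need $\langle\Psi(\rho(t))\rangle=\langle\Psi(0)\rangle$.

For formal series, iterate the identity
$$\Psi(\rho(t))=\Psi(0)+\lambda\int_{-T}^tds\,[u(\cdot,s)\cdot\nabla\Psi](\rho(s)).$$
Every term after the first is a time integral of $u\cdot\nabla\Psi'=\nabla\cdot(u\Psi')$ at the origin, with $\Psi'$ jointly homogeneous with $u$. Its average vanishes.

For (7.3), let $\Psi$ be bounded and let $X(a)$ be the position at time $t$ of the particle that started at $a$. By homogeneity, $\langle\Psi(X(a))\rangle$ is independent of $a$. The map $a\mapsto X(a)$ preserves volume and has bounded displacement. Averaging over $a$ in a ball, changing variables, and letting the radius grow gives $\langle\Psi(0)\rangle$.
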